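\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent{\bf Proof.}\ }{\hfill$\blacksquare$\bigskip}
\newcommand{\items}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}

\title{Tight communication bounds for fair allocation of indivisible goods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors, how many bits $n$ agents must send in order to allocate $m\ge 2n$ indivisible goods fairly, for several share based fairness notions studied by Feige (EC 2025). For maximin share (MMS) allocations with 2-valued additive valuations, the randomized complexity is $\Theta(m)$ and the deterministic complexity is $\Theta(m+n\log n)$. The deterministic complexity of MMS allocations is $\Theta(n\log m)$ for binary valuations and $\Theta(n\log n+n\log\log m)$ for unit demand valuations.

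For general additive valuations, approximately proportional (Aprop) allocations have randomized complexity $\Theta(n\log\frac mn)$ and deterministic complexity $\Theta(n\log m)$. If agents only ask for a $\frac{n}{2n-1}$ fraction of their truncated proportional share, and hence of their MMS, the two complexities are $\Theta(n)$ and $\Theta(n\log n+n\log\log m)$. Thus a constant expected number of bits per agent suffices for this guarantee, which answers a question of Feige.
\end{abstract}

\section{Introduction}

A set $\items$ of $m$ indivisible goods is to be partitioned into bundles $A_1,\ldots,A_n$, one for each of $n$ equally entitled agents. Agent $i$ alone knows her valuation $v_i$. How much must the agents say before a fair allocation can be announced?

Feige~\cite{Fei25} studied this question for share based fairness notions. He found the randomized complexity of MMS allocations for unit demand and for binary valuations. For 2-valued valuations, for general additive valuations, and for deterministic protocols, his upper and lower bounds differ. We close these gaps for MMS allocations in the three restricted classes, and for approximately proportional allocations in the additive class.

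\subsection{Fairness notions}

Item values are non-negative. A valuation is {\em unit demand} if $v(S)=\max_{e\in S}v(e)$, and {\em additive} if $v(S)=\sum_{e\in S}v(e)$. Additive valuations are {\em 2-valued} if all item values belong to a public pair $a>b\ge0$, and {\em binary} if $a=1$ and $b=0$. Bounds for the 2-valued class refer to the worst pair $(a,b)$.

\begin{definition}[\cite{Bud11}]
The {\em maximin share} (MMS) of $v$ is the maximum, over partitions of $\items$ into $n$ bundles, of the least value of a bundle.
\end{definition}

\begin{definition}[\cite{CFS17,BEF22,Fei25}]
Let $v$ be additive. A bundle $B$ is {\em Prop1} if $v(B)\ge v(\items)/n$, or if $v(B)+v(e)>v(\items)/n$ for some $e\notin B$. The {\em truncated proportional share} (TPS) is the largest $\tau$ with $\sum_{e}\min(v(e),\tau)=n\tau$. A bundle is {\em Aprop} if it is Prop1 and has value at least $\rho\cdot\mathrm{TPS}$, where throughout $\rho=\frac n{2n-1}$.
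\end{definition}

An allocation has one of these properties if each agent's bundle has it. The TPS is at least the MMS, and no fraction of the TPS larger than $\rho$ can be guaranteed~\cite{BEF22}. For binary valuations, Prop1 and MMS coincide. Adding items to a bundle preserves all these properties, so our protocols may leave items over and give them to agent~1.

\subsection{Communication complexity}

We use the model of~\cite{Fei25}. Agents truthfully write bits on a public board. The bits written so far determine who speaks next, and the final transcript determines the allocation. Local computation is free. A randomized protocol also uses a common random string, and its output must always be fair. We write $CC$ for the least worst case number of bits of a deterministic protocol, and $RCC$ for the least worst case expected number of bits of a randomized protocol. Both count the bits of all agents together.

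\subsection{Some intuition}

Suppose that $m=O(n)$. The protocol of Even and Paz~\cite{EP84} asks every agent for a bit at each of $\log n$ levels of recursion, so it cannot use only $O(n)$ bits. A cheaper idea is to order the items at random and let agents take acceptable prefixes, one after the other. The items may then run out slightly too early, and exact fairness leaves no margin for this.

We let two random agents compete for a prefix. Whenever the two disagree about which items are valuable, the competition saves items in expectation. Hence if the items do run out, almost all agents must agree on which items are valuable. This agreement makes it cheap to repair the allocation.

\subsection{Our main results}

All results hold for every $n\ge2$ and $m\ge2n$, with absolute constants. Tables~\ref{tab:rand} and~\ref{tab:det} compare them with the previous bounds.

\begin{theorem}\label{thm:MMS}
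For MMS allocations with 2-valued valuations, $RCC=\Theta(m)$ and $CC=\Theta(m+n\log n)$. For MMS allocations with binary valuations, $CC=\Theta(n\log m)$, and with unit demand valuations, $CC=\Theta(n\log n+n\log\log m)$.
\end{theorem}

\begin{theorem}\label{thm:Aprop}
For Aprop allocations with additive valuations, $RCC=\Theta(n\log\frac mn)$ and $CC=\Theta(n\log m)$. The same holds for Prop1 allocations.
\end{theorem}

\begin{theorem}\label{thm:TPS}
For $\frac n{2n-1}$-TPS allocations with additive valuations, $RCC=\Theta(n)$ and $CC=\Theta(n\log n+n\log\log m)$. The same holds for every smaller positive fraction, and with MMS in place of TPS.
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{|l||c|c|c|}
\hline
Problem & Lower bound~\cite{Fei25} & Upper bound~\cite{Fei25} & This paper\\ \hline\hline
MMS, 2-valued & $\Omega(m)$ & $O(m\log n)$ & $\Theta(m)$\\ \hline
Aprop, additive & $\Omega(n\log\frac mn)$ & $O(n\log m)$ & $\Theta(n\log\frac mn)$\\ \hline
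$\rho$-TPS, additive & $\Omega(n)$ & $O(n\log n)$ & $\Theta(n)$\\ \hline
\end{tabular}
\caption{Randomized communication complexity.}\label{tab:rand}
\end{table}

\begin{table}[ht]
\centering\small
\begin{tabular}{|l||c|c|c|}
\hline
Problem & Lower bound~\cite{Fei25} & Upper bound~\cite{Fei25} & This paper\\ \hline\hline
MMS, unit demand & $\Omega(n+\log\log m)$ & $O(n\log(n\log m))$ & $\Theta(n\log(n\log m))$\\ \hline
MMS, binary & $\Omega(n\log\frac mn)$ & $O(n\log m\log n)$ & $\Theta(n\log m)$\\ \hline
MMS, 2-valued & $\Omega(m)$ & $O(m\log n)$ & $\Theta(m+n\log n)$\\ \hline
Aprop, additive & $\Omega(n\log\frac mn)$ & $O(n\log m\log n)$ & $\Theta(n\log m)$\\ \hline
$\rho$-TPS, additive & $\Omega(n+\log\log m)$ & $O(n\log m\log n)$ & $\Theta(n\log(n\log m))$\\ \hline
\end{tabular}
\caption{Deterministic communication complexity.}\label{tab:det}
\end{table}

Theorem~\ref{thm:TPS} answers the question in~\cite{Fei25} of whether $O(n)$ expected bits suffice for $\rho$-MMS. That paper also asks for more settings in which randomization provably helps. When $m=O(n)$, all five problems in Table~\ref{tab:det} have $RCC=\Theta(n)$ and $CC=\Theta(n\log n)$.

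\subsection{Related work}

The closest work is~\cite{Fei25}. Besides its model and its randomized lower bounds, we borrow several of its ideas. These are taking prefixes of a random order and repairing the result (used there for binary valuations), splitting a bundle to free items that its owner does not need, random bundling, and planning a 2-valued allocation from the numbers of large items. Existence of MMS allocations for 2-valued valuations is due to~\cite{Fei22}, and Lemma~\ref{lem:plan} is a quantitative form of that result.

Plaut and Roughgarden~\cite{PR20} studied communication for fair division with non-additive valuations. With comparison queries, each answered by one bit, Prop1 together with $\frac12$-MMS can be achieved with $O(n^4\log m)$ queries~\cite{BLLST24}, improved to $O(n^3\log m)$ in~\cite{YS26}. Lin, Liu, Tao, Wu and Zhang~\cite{LLTWZ26} find $(1-\varepsilon)$-MMS allocations for large $n$ with polynomially many comparisons. Their proof also distinguishes between having slack and having a common set of valuable items, there by LP duality. Our repair step resembles the swaps of envied subsets in~\cite{CKMS21}.

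In the Robertson--Webb model of cake cutting, proportionality requires $\Omega(n\log n)$ queries, both deterministically~\cite{EP11} and with randomization~\cite{APT26}. The first adversary in Section~\ref{sec:lower} is in the spirit of~\cite{EP11}, but handles arbitrary messages. Arndt, Im, Moseley and Pruhs~\cite{AIMP26} give a deterministic algorithm with $O(n)$ cuts and $O(n^2)$ evaluations. We instead keep the recursion of~\cite{EP84} and make its selection step cheaper, using weights as in searching with errors~\cite{RMKWS80} and in the weighted majority algorithm~\cite{LW94}. Selection among players who hold sets of numbers is studied in~\cite{CD20}.

\subsection{Preliminaries}

We use the following results of~\cite{Fei25}.
\begin{itemize}
\item[(F1)] MMS allocations have $RCC=\Omega(n\log\frac mn)$ for binary valuations and $RCC=\Omega(m)$ for 2-valued valuations.
\item[(F2)] If each agent holds a private set of $n$ items and must receive one of them, then $RCC\ge n-1$.
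\item[(F3)] MMS allocations for unit demand valuations have $CC=O(n\log n+n\log\log m)$.
\item[(F4)] For additive valuations, Aprop has $CC=O(n\log m\log n)$ and $\rho$-TPS has $RCC=O(n\log n)$. We use these only for bounded $n$.
\end{itemize}

Logarithms are in base 2, and $k=m/n$. A positive integer $x$ is sent with $O(\log 2x)$ bits. Thus, by Jensen's inequality, naming the first success in a public sequence of independent trials of success probability $p$ costs $O(\log\frac2p)$ expected bits.

\begin{lemma}\label{lem:select}
Suppose that each of $r$ agents holds a non-negative integer.
\begin{enumerate}
\item[(i)] If the integers lie in a public range of size $N$, then for any $h$, the $h$ agents with the smallest integers (ties broken by name) and the $h$th smallest integer can be found deterministically with $O(r+\log(2r)\log(2rN))$ bits.
\item[(ii)] With $O(r)$ bits, one can deterministically find a number $t\ge0$ and $t$ agents whose integers are at least $t$, such that all other agents hold integers at most $t$.
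\end{enumerate}
\end{lemma}

\begin{proof}
(i) By appending names, we may assume that the integers $x_j$ are distinct and lie in $\{1,\ldots,N'\}$, where $N'=2rN$. Suppose that $s$ agents are still candidates for rank $h$. Give weight 1 to each $t\in\{1,\ldots,N'\}$. We ask $Q=s\lceil 13\log N'/s\rceil$ questions, the same number to each candidate. For each question, choose $p$ such that both $\{t\le p\}$ and $\{t\ge p\}$ carry at least half of the current weight, and ask whether $x_j\le p$. On a yes, halve the weights of all $t\ge p$. On a no, halve the weights of all $t\le p$.

Each question multiplies the total weight by at most $\frac34$. Hence every $t$ is halved at least $Q\log\frac43-\log N'\ge Q/3$ times. Let $y(t)$ count the yes answers with $p\le t$, and let $z(t)$ count the no answers with $p\ge t$. Then $y(t)+z(t)\ge Q/3$ and $z(N')=0$. Let $t^*$ be least with $y(t^*)\ge Q/6$. At least $s/6$ candidates have $x_j\le t^*$. Either $t^*=1$ or $z(t^*-1)>Q/6$, so at least $s/6$ candidates have $x_j\ge t^*$.

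Each candidate now compares her integer with $t^*$. This either identifies the agent of rank $h$ or eliminates at least $s/6$ candidates. The iteration costs $O(s+\log N')$ bits, and summing over iterations gives the bound.

(ii) Cap the integers at $r$, and let $x_{(1)}\ge\cdots\ge x_{(r)}$ be their sorted order. Take the largest $t$ with $x_{(t)}\ge t$ (or $t=0$ if there is none), and the top $t$ agents. Find $t$ by binary search, applying (i) only to the agents whose ranks lie in the current search interval. The cost is $O(r+\log^3(2r))=O(r)$.
\end{proof}

\begin{lemma}\label{lem:name}
An agent who holds a private set of $A\ge x\ge1$ items can name $x$ of them with $O(x\log\frac{em}A)$ expected bits, or deterministically with $O(\log m+x\log\frac{em}A)$ bits.
\end{lemma}

\begin{proof}
A random set of $x$ items lies in her set with probability $\binom Ax/\binom mx\ge(\frac A{em})^x$, so she can name the first such set in a public sequence. Deterministically, she announces $A$, and $\items$ is split into $\lfloor A/x\rfloor$ blocks, each of size at most $4mx/A$. She names a block that contains $x$ of her items, and then these items within the block.
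\end{proof}

\section{Lower bounds for deterministic protocols}\label{sec:lower}

Suppose that agent $i$ has value 1 for each item of a private set $G_i$ of size $n$, and value 0 for other items. Whether valuations are unit demand or additive, each fairness notion in this paper requires that $A_i\cap G_i\ne\emptyset$.

\begin{proposition}\label{pro:lower}
Every deterministic protocol that guarantees $A_i\cap G_i\neq\emptyset$ for all $i$ sends $\Omega(n\log n+n\log\log m)$ bits on some input.
\end{proposition}

\begin{proof}
Let $\F_i$ be the family of sets $G_i$ that are consistent with the transcript so far. The consistent inputs form the product of these families. When $i$ speaks, $\F_i$ splits into $\F_i^0$ and $\F_i^1$, and an adversary chooses a nonempty part. At the end, $A_i$ must meet every member of $\F_i$. Let $c_i$ be the number of bits sent by $i$, and let $T=\sum_ic_i$. We use two adversaries.

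{\bf First adversary.} Let $\tau(\F)$ be the least size of a set that meets all members of $\F$. Initially $\tau(\F_i)=m-n+1>m/2$, and always $\tau(\F_i)\le\tau(\F_i^0)+\tau(\F_i^1)$. The adversary chooses the part with larger $\tau$. At the end $|A_i|>2^{-c_i}m/2$, so $\sum_i2^{-c_i}<2$. By convexity $T>n\log\frac n2$. As $T$ is an integer, this is $\Omega(n\log n)$ for all $n\ge2$.

{\bf Second adversary.} This adversary maintains a set $W\subseteq\items$ and numbers $b_i\le m$ such that
\begin{center}
every subset of $W$ of size at least $b_i$ contains a member of $\F_i$.
\end{center}
Initially $W=\items$ and $b_i=n$. When $i$ speaks, $b_i$ is replaced by $b'=\sqrt{b_im}$. If only one answer is possible, $W$ is unchanged. Otherwise, take a maximal collection of disjoint subsets of $W$ of size $\lceil b'\rceil$, none of which contains a member of $\F_i^0$. Let $U$ be their union.
\begin{itemize}
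\item If $|U|<|W|/2$, answer 0 and replace $W$ by $W\setminus U$. The invariant holds by maximality.
\item If $|U|\ge|W|/2$, answer 1 and replace $W$ by $U$. The collection has at most $m/b'=b'/b_i$ sets. Hence any subset of $U$ of size at least $b'$ has at least $b_i$ items in one of these sets. These items contain a member of $\F_i$, which must belong to $\F_i^1$.
\end{itemize}
Shrinking $W$ preserves the invariants of the other agents.

At the end, $|W|\ge m2^{-T}$ and $m/b_i=k^{2^{-c_i}}$. Correctness requires $|W\setminus A_i|<b_i$ for every $i$. Bundles are disjoint, so all agents except at most one have $b_i>|W|/2$. Writing $\Lambda=\log k$, these agents satisfy $2^{-c_i}\Lambda<T+1$. Therefore
\[T\ge(n-1)\bigl(\log\Lambda-\log(T+1)\bigr).\]

If $\Lambda\le n^4$, then $\log\log m=O(\log n)$ and the first adversary suffices. If $\Lambda>n^4$, then either $T+1\ge\sqrt\Lambda\ge n\Lambda^{1/4}$, or $T\ge\frac{n-1}2\log\Lambda$. In both cases $T=\Omega(n\log\Lambda)=\Omega(n\log n+n\log\log m)$.
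\end{proof}

Proposition~\ref{pro:lower}, (F1) and (F2) give all lower bounds in Theorems~\ref{thm:MMS}, \ref{thm:Aprop} and~\ref{thm:TPS}. (Note that $\log m=\log n+\log\frac mn$.) The unit demand upper bound is (F3), and the binary upper bound follows from Theorem~\ref{thm:Aprop}. We now prove the remaining upper bounds.

\section{2-valued valuations}

Items of value $a$ are called {\em large}. Let $\mu(M)$ be the MMS of an agent with $M$ large items. It is nondecreasing in $M$. A {\em shape} is a pair of integers $(s,x)$ with $0\le x\le s$. It stands for a bundle of $s$ items of which $x$ are large, and its value is $bs+(a-b)x$.

Agents will pick large items in turn. The next lemma ensures that most of them have many items to choose from, which is what makes picking cheap.

\begin{lemma}\label{lem:plan}
For integers $0\le M_1\le\cdots\le M_n\le m$, there are shapes $(s_i,x_i)$ of value at least $\mu(M_i)$ such that $\sum_is_i\le m$, and for every $i$,
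\[s_i\le m/i\qquad\text{and}\qquad U_i:=x_1+\cdots+x_i\le\lceil iM_i/n\rceil.\]
\end{lemma}

\begin{proof}
We first claim that for each $i$ there are $i$ shapes of value at least $\mu=\mu(M_i)$, with total size at most $\lceil im/n\rceil$ and with at most $\lceil iM_i/n\rceil$ large items in total. Let
\[P=\{(s,x)\in\mathbb Z_{\ge0}^2:\ as\ge\mu,\ bs+(a-b)x\ge\mu\}.\]
The shapes of an MMS partition lie in $P$, so $(m/n,M_i/n)$ lies in the convex hull of $P$. This hull is closed under increasing coordinates, so it also contains $z=\frac1i(\lceil im/n\rceil,\lceil iM_i/n\rceil)$. Take a nondegenerate triangle of least area that contains $z$ and has its vertices in $P$. It contains no other lattice point, since such a point would lie in $P$ and would subdivide the triangle. By Pick's theorem its area is $\frac12$, so its edge vectors generate $\mathbb Z^2$. As $iz$ is integral, the barycentric coordinates of $z$ are multiples of $1/i$. Thus $iz$ is a sum of $i$ points of $P$. Replacing each of these points $(s,x)$ by $(s,\min(s,x))$ proves the claim.

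For $i=n,n-1,\ldots,1$ we maintain an integer budget $S_i$ with $im/n\le S_i\le m$, and a list of $i$ shapes of value at least $\mu(M_i)$. The list has total size at most $S_i$, and has $L_i\le\lceil iM_i/n\rceil$ large items. Start with $S_n=m$ and the list given by the claim. Let $(s_i,x_i)$ be a shape of least size in the current list. Then $s_i\le S_i/i$, and so $S_{i-1}=S_i-s_i\ge(i-1)m/n$. Two lists now fit the budget $S_{i-1}$: the rest of the current list, and the list given by the claim for $i-1$. Continue with the one that has fewer large items. This maintains the invariant and gives $L_{i-1}\le L_i-x_i$. Hence $U_i\le L_i$.
\end{proof}

\begin{proposition}
MMS allocations for 2-valued valuations have $RCC=O(m)$ and $CC=O(m+n\log n)$.
\end{proposition}

\begin{proof}
Each agent first treats as few items as possible as large, subject to keeping her MMS. Let $m_i$ be the resulting number of large items. Announcing all $m_i$ exactly may cost too much, so we use upper estimates.

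{\bf Estimates.} If $m_i\le n/2$, then agent $i$ can announce $m_i$ with $O(\log k)$ bits. Indeed, at least $n/2$ bundles of her MMS partition have no large item, so $\mu(m_i)\le2kb$. Thus $\mu(m_i)$ is the value of a shape of size at most $2k$. There are $O(k^2)$ such shapes, and $\mu(m_i)$ determines $m_i$.

Use Lemma~\ref{lem:select}(i) to find nested sets $T_0\supset T_1\supset\cdots$, where $T_j$ consists of the $\lfloor n/2^j\rfloor$ agents with largest $m_i$. This costs $O(n+\log^3m)=O(m)$ bits. An agent $i\in T_j\setminus T_{j+1}$ announces a number $r_i$. If $m_i\le n/2$, then $r_i=m_i$. Otherwise $r_i$ is $m_i$ rounded up to a multiple of $\max(1,\lfloor|T_{j+1}|/4\rfloor)$, and capped at $m$. She uses $O(\log k+j)$ bits, for a total of $O(n\log k)=O(m)$.

Renumber the agents in increasing order of $j$, and for equal $j$ in increasing order of $r_i$. Put $M_i=\min_{h\ge i}r_h$ and $y_i=(n-i)/n$. The $M_i$ are nondecreasing. Also $M_i\ge m_i$, because $r_h\ge m_i$ for all $h\ge i$. The rounding error of agent $i$ is at most $(n-i)/4$, and it is zero unless $m_i>n/2$. Hence $M_i\le(1+y_i/2)m_i$. The shapes of Lemma~\ref{lem:plan}, which are now public, satisfy
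\[U_i\le\lceil(1-y_i)(1+y_i/2)m_i\rceil\le\lceil(1-y_i/2)m_i\rceil\le m_i.\]

{\bf Picking.} In the order $1,\ldots,n$, agent $i$ picks $x_i$ of her remaining large items, using Lemma~\ref{lem:name}. At least $m_i-U_{i-1}\ge x_i+\lfloor y_im_i/2\rfloor$ are available to her. If $x_i\ge1$, this is at least $\max(x_i,y_iU_i/2)$. After all picks, agent $i$ gets $s_i-x_i$ further items by a fixed rule. She then has value at least $\mu(M_i)\ge\mu(m_i)$.

The last agent spends $O(x_n\log\frac{em}{x_n})=O(m)$ expected bits. Up to a constant factor, the others spend
\[\sum_{i<n,\ x_i\ge1}x_i\log\frac{2em}{U_i}+\sum_{i<n}x_i\log\frac n{n-i}.\]
The first sum is at most $\sum_{u=1}^m\log\frac{2em}u=O(m)$. In the second sum, the terms with $i\le n/2$ contribute at most $m$. The other terms have $x_i\le m/i\le2k$, and contribute $O(kn)=O(m)$. Deterministic picking adds $O(n\log m)=O(m+n\log n)$ bits.
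\end{proof}

\section{Additive valuations}

We may assume that $v_i(\items)=n$ and $v_i(e)\le1$ for all $i$ and $e$, so that the TPS is 1. Indeed, if some item is worth more than $v_i(\items)/n$, then every bundle is Prop1 for $i$, and she can truncate her item values at her TPS. If her TPS is 0, then every bundle is Aprop for her, and she can pretend that all items are equally valuable.

\subsection{Threshold instances}

Our protocols for additive valuations reduce to the following problem.

\begin{definition}
In a {\em threshold instance} with $r$ agents and item set $R$, agent $i$ privately holds numbers $\theta_i\ge0$ and $\delta_i>0$, and an additive valuation $w_i$, such that
\[w_i(e)\le\delta_i\ \text{ for all }e\in R,\qquad w_i(R)>(r-1)(\theta_i+\delta_i)+\theta_i.\]
A bundle $B$ {\em satisfies} $i$ if $w_i(B)>\theta_i$. The goal is to satisfy all agents.
\end{definition}

When solving such an instance we scale so that $\theta_i+\delta_i=1$. Then $w_i(R)>r-\delta_i$, and agent $i$ needs value above $1-\delta_i$. It follows that $\delta_i>r/(|R|+1)$ and $|R|\ge r$.

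\begin{proposition}\label{pro:det}
Threshold instances can be solved deterministically with $O(r\log(2|R|))$ bits.
\end{proposition}

\begin{proof}
We follow~\cite{EP84}. A single agent takes everything. For $r\ge2$, place the items on a line and let $h=\lfloor r/2\rfloor$. The {\em cut} of agent $i$ is the end of the shortest prefix of value above $h-\delta_i$. This prefix has value at most $h$, so the rest has value above $r-h-\delta_i$. Use Lemma~\ref{lem:select}(i) to find the $h$th cut and the $h$ agents with the earliest cuts. These agents share the items up to that cut, and the others share the rest. Both parts are threshold instances, and we recurse.

A call with $s$ agents costs $O(s+\log(2s)\log(2|R|))$ bits. Over all calls, $\sum s=O(r\log(2r))$ and $\sum\log(2s)=O(r)$.
\end{proof}

\subsection{A randomized protocol for threshold instances}

\begin{proposition}\label{pro:rand}
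Threshold instances with $n$ agents and $m\ge n$ items can be solved with $O(n\log\frac{2m}n)$ expected bits.
\end{proposition}

We may assume that $n$ is sufficiently large and that $k=m/n\le n^{0.01}$, as otherwise Proposition~\ref{pro:det} suffices. Note that $\delta_i>\frac1{2k}$.

\medskip\noindent{\bf Phase 1: prefixes.} Order the items at random as $e_1,\ldots,e_m$. Independently, order the agents at random as $a_1,\ldots,a_n$, and serve the pairs $(a_1,a_2),(a_3,a_4),\ldots$ in turn. Each member of the pair announces the length of the shortest prefix of the remaining items that satisfies her, or that there is none. The member with the shorter prefix takes it (ties go to the first member). The other member then takes the shortest prefix of what remains that satisfies her. If $n$ is odd, $a_n$ takes such a prefix on her own.

The {\em contestants} for a bundle are both members if it is the first bundle of a pair, and the one agent being served otherwise. If all agents are served, the protocol ends. Otherwise, the phase stops when the remaining items satisfy no current contestant. These items form the {\em pool}, and the $\ell\ge1$ unserved agents are {\em waiting}.

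\medskip\noindent{\bf Phase 2: repair.} Repeatedly choose a waiting agent $i$ who is not yet marked as {\em settled}. If $w_i(\text{pool})>\ell-\delta_i$, she says so and is marked. Otherwise, the $n-\ell$ allocated bundles have total value above $n-\ell$ for her, and she names a bundle $B$ with $w_i(B)>1$. We {\em shorten} $B$ by moving its last item to the pool. The rest of $B$ satisfies $i$, and she takes it. Its previous holder becomes waiting.

\medskip\noindent{\bf Phase 3.} When all waiting agents are settled, they divide the pool using Proposition~\ref{pro:det}.

\medskip
The number of waiting agents is always $\ell$, and the pool only grows. Hence there are at most $m$ shortenings, and Phase~3 starts with a threshold instance. The protocol is therefore always correct.

In Phase~1, the lengths announced by a fully served pair are at most the total size of its two bundles. By concavity, Phase~1 costs $O(n\log 2k)$ bits. Phases~2 and~3 never cost more than $O(m\log m)$ bits. To prove Proposition~\ref{pro:rand}, it thus suffices to show that with probability $1-O(1/n)$ they cost $O(n)$ bits. Put $D=n^{0.6}$.

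\begin{lemma}\label{lem:sample}
Let $x_1,\ldots,x_N$ be a uniformly random ordering of a set $X$, where $N\le n^{1.01}$. Fix a family of at most $n^3$ functions from $X$ to $[0,1]$, and write $\bar f$ for the mean of $f$ on $X$. Suppose that $f_t$ is a member of the family that is determined by $x_1,\ldots,x_{t-1}$. Then with probability $1-O(1/n)$, we have $|\sum_t(f_t(x_t)-\bar f_t)|\le D$.
\end{lemma}

\begin{proof}
Let $\lambda=n^{0.55}$. Apply Hoeffding's inequality for sampling without replacement~\cite{Hoe63} and a union bound. With probability $1-O(1/n)$, the sum of every function of the family over every suffix is within $\lambda$ of its expectation. In that event, $\mu_t=E[f_t(x_t)\mid x_1,\ldots,x_{t-1}]$ is within $\lambda/(N-t+1)$ of $\bar f_t$. By Azuma's inequality, $|\sum_t(f_t(x_t)-\mu_t)|\le\lambda$ with probability $1-O(1/n)$. The total error is at most $\lambda(2+\ln N)\le D$.
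\end{proof}

Define
\[S_i=\{e:w_i(e)>\delta_i/2\},\qquad d(i,j)=|S_i\triangle S_j|/m,\qquad K=\lceil100k\ln n\rceil.\]
Fix an agent $o$ who minimizes $\sum_jd(o,j)$. She is used only in the analysis.

\begin{lemma}\label{lem:agree}
With probability $1-O(1/n)$, either Phase~1 serves all agents, or all of the following hold.
\begin{enumerate}
\item[(a)] $\ell\le2D$, and every bundle of Phase~1 has at most $K$ items.
\item[(b)] $\sum_jd(o,j)=O(kD)$.
\item[(c)] All but at most $n^{0.7}$ bundles of Phase~1 end with an item of $S_o$.
\end{enumerate}
\end{lemma}

\begin{proof}
The contestants at position $t$ are those for the bundle that is being formed when $e_t$ is reached. This includes the final failed attempt, and there are no contestants once everyone is served. Given the order of the agents, the contestants at position $t$ are determined by $e_1,\ldots,e_{t-1}$. We apply Lemma~\ref{lem:sample} five times below. We assume that all five conclusions hold and that $\ell\ge1$.

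Any $K$ consecutive items have expected $w_i$-value at least $K(n-1)/m\ge50\ln n$. By the Chernoff bound, which also holds without replacement~\cite{Hoe63}, we may assume that every such interval satisfies every agent. So every bundle, and also the initial pool, has at most $K$ items.

{\bf Little value is wasted.} If $i$ is a contestant for a bundle $B$ with last item $e$, then $w_i(B\setminus\{e\})\le1-\delta_i$, and hence $w_i(B)\le1$. Let $X_B\le1$ be the average of $w_i(B)$ over the contestants for $B$. Let $f_t$ be the average valuation of the contestants at position $t$, or zero if there are none. As $\ell\ge1$, we have $\bar f_t\ge(n-1)/m$ for all $t$. The initial pool contributes at most 1 to $\sum_tf_t(e_t)$. Thus $\sum_BX_B\ge n-2-D$. There are $n-\ell$ bundles, so
\[\ell+\sum_B(1-X_B)\le D+2\le2D.\]
This completes (a).

Call $B$ {\em loose} if some contestant $i$ has $w_i(B)\le1-\delta_i/2$. A loose bundle has $1-X_B\ge\frac1{8k}$, so there are at most $16kD$ loose bundles. If $B$ is not loose, its last item belongs to $S_i$ for every contestant $i$.

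{\bf Paired agents agree.} Consider a pair $(i,j)$. Its {\em critical position}, if there is one, is the first position $t$ at which both are contestants and the items of the current bundle before $e_t$ have $w_j$-value above $1-\frac32\delta_j$. Let $f_t$ be the indicator of $S_j\setminus S_i$ at this position, for each pair, and let $f_t=0$ at all other positions.

If $f_t(e_t)=1$, then $e_t$ makes $j$ satisfied. The bundle then ends with an item outside $S_i$, so it is loose. Thus $\sum_tf_t(e_t)\le16kD$, and the sum of $|S_j\setminus S_i|/m$ over pairs with a critical position is $O(kD)$. Every pair whose first bundle exists and is not loose has a critical position, because the last position of that bundle meets the condition. At most $16kD+\ell$ pairs remain, and each contributes at most 1. Repeating the argument with $i$ and $j$ exchanged gives
\[\sum_{p\le n/2}d(a_{2p-1},a_{2p})=O(kD).\]

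{\bf Most agents agree with $o$.} Apply Lemma~\ref{lem:sample} to the order of the agents, with $f_{2p}=d(a_{2p-1},\cdot)$ and with zero at odd positions. By the choice of $o$, each $\bar f_{2p}$ is at least $\frac1n\sum_jd(o,j)$. Together with the last display, this proves (b).

Finally, let $f_t$ be the indicator of the union of $S_i\setminus S_o$ over the contestants $i$ at position $t$. Each agent is a contestant at no more than $2K$ positions. By (b),
\[\sum_tf_t(e_t)\le D+2K\sum_id(o,i)=O(KkD).\]
A bundle whose last item $e_t$ is outside $S_o$ is either loose or has $f_t(e_t)=1$. As $KkD=O(n^{0.62}\log n)$, this proves (c).
\end{proof}

\noindent{\bf Proof of Proposition~\ref{pro:rand}.}
Assume (a), (b) and (c). Call agent $i$ {\em typical} if $|S_o\setminus S_i|\le n^{0.85}$. By (b), the number of other agents is $O(mkD/n^{0.85})=O(n^{0.77})$.

Suppose that $2n^{0.85}$ different bundles have been shortened. The pool contains their original last items. By (c), for every typical $i$, at least $n^{0.85}/2$ of these items lie in $S_i$. Each is worth more than $\frac1{4k}$ to her, so $w_i(\text{pool})>2D\ge\ell$. From then on, a typical agent who loses her bundle stays waiting until Phase~3, and there can be at most $\ell$ such agents.

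When a bundle is shortened for the first time, it is taken from its original holder, and different bundles have different original holders. Hence at most $2n^{0.85}+\ell+O(n^{0.77})$ bundles are ever shortened, each at most $K$ times. Phase~2 therefore costs $O(n^{0.85}K\log n)=o(n)$ bits. Phase~3 costs $O(D\log m)=o(n)$ bits.
\hfill$\blacksquare$

\subsection{Aprop allocations}

The next lemma shows that an agent can either be served by a single item or join a threshold instance.

\begin{lemma}\label{lem:reduce}
Let $n\ge4$, $v(\items)=n$, and $v(e)\le1$ for all $e$. There is a set of $L\ge0$ items, each of which is an Aprop bundle by itself, with the following property. Suppose that $R$ is obtained from $\items$ by deleting any $t$ items, where $L\le t<n$. Then there are $w,\theta,\delta$ that meet the conditions of a threshold instance with $r=n-t$ agents on $R$, such that every satisfying bundle is Aprop for $v$ in the original instance.
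\end{lemma}

\begin{proof}
Let $e_1$ and $e_2$ be the two most valuable items, in this order.

{\em Case 1: every bundle of value at least $\rho$ is Prop1.} Take the $L$ items of value at least $\rho$. Put $w(e)=\min(v(e),\rho)$ and $\delta=\rho$. Choose $\theta<\rho$ so that no bundle has $w$-value in $(\theta,\rho)$. Satisfying bundles then have value at least $\rho$, and
\[w(R)\ge n-L(1-\rho)-t\rho\ge r\ge(2r-1)\rho>(r-1)(\theta+\delta)+\theta.\]

{\em Case 2: $v(e_2)\le1-\rho$ and $v(e_1)<2(1-\rho)$.} Take $L=0$, $\delta=\min(v(e_1),1-\rho)$ and $\theta=1-\delta$. Let $w=v$, except that $w(e_1)=v(e_1)-\delta+\varepsilon$. Here $\varepsilon>0$ is so small that $w(e_1)\le\delta$ and no bundle has $v$-value in $(1-\varepsilon,1)$. Then $w(R)\ge n-\delta+\varepsilon-t\delta>r-\delta$. Let $B$ be satisfying. If $e_1\in B$, then $v(B)>1-\varepsilon$, so $v(B)\ge1$. If $e_1\notin B$, then $v(B)>1-\delta\ge\rho$ and $v(B)+v(e_1)>1$.

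{\em Case 3: neither of the above holds.} Let $H$ be the set of items of value above $1-\rho$. As Case~2 fails, $v(H)\ge2(1-\rho)$. As Case~1 fails, some bundle $B_0$ of value at least $\rho$ is not Prop1. Necessarily $H\subseteq B_0$ and $v(B_0)<1$. Every $e\notin H$ satisfies $v(H)+v(e)\le1$, whether or not $e\in B_0$. Hence $v(e)\le2\rho-1=\frac1{2n-1}$.

Take $L=0$, $\theta=\rho$ and $\delta=\frac1{2n-1}$. Let $w$ be zero on $H$ and equal to $v$ elsewhere. For $n\ge4$ we have $n-1\ge(n-1)(\theta+\delta)+\theta$, since this is equivalent to $n^2-4n+2\ge0$. So $w(R)>n-1-t\delta\ge(r-1)(\theta+\delta)+\theta$. A satisfying bundle $B$ has $v(B)>\rho$ and $v(B\cup\{e_1\})>1$, so it is Aprop.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:Aprop}.}
For $n\le3$, use (F4). Otherwise, apply Lemma~\ref{lem:select}(ii) to the numbers $L_i$ of Lemma~\ref{lem:reduce}. Each of the $t$ selected agents has at least $t$ items that are Aprop bundles for her. They take one each, in turn. The $j$th of them has at least $t-j+1$ choices. By Lemma~\ref{lem:name}, this costs $O(\sum_{j=1}^n\log\frac{em}j)=O(n\log\frac mn)$ expected bits, or $O(n\log m)$ bits deterministically.

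The other $r=n-t$ agents have $L_i\le t$, so they form a threshold instance on the remaining items. Solving it costs $O(n\log m)$ bits by Proposition~\ref{pro:det}, or $O(r\log\frac{2m}r)=O(n\log\frac mn)$ expected bits by Proposition~\ref{pro:rand}.
\hfill$\blacksquare$

\subsection{$\frac n{2n-1}$-TPS allocations}

In this section we rescale so that $v_i(\items)=2n-1$ and $v_i(e)\le2-\frac1n$. Each agent then needs value at least 1. The next two propositions complete the proof of Theorem~\ref{thm:TPS}.

\begin{proposition}
For $\rho$-TPS allocations, $CC=O(n\log n+n\log\log m)$.
\end{proposition}

\begin{proof}
We derandomize the random bundling of~\cite{Fei25} by hashing modulo a prime, as in~\cite{FKS84}. Number the items $1,\ldots,m$. A prime $p$ is {\em bad} for $i$ if some residue class modulo $p$ has $v_i$-value $x>2$. In such a class, the sum of $v_i(e)v_i(e')$ over ordered pairs $e\ne e'$ is at least $x^2-x(2-\frac1n)>\frac2n$. The sum over all ordered pairs in $\items$ is at most $4n^2$, and two items are congruent modulo at most $\log m$ primes. Hence at most $\beta=2n^3\log m$ primes are bad for $i$.

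Start with the first $2^q$ primes as candidates, where $q=O(\log(n\beta))$ is such that $0.6^qn\beta<1$. Maintain a public upper bound $u_i$ on the number of candidates that are bad for $i$, initially $\beta$. Split the candidates into two halves. Each agent reports her two counts, rounded up to multiples of $u_i/10$. This takes $O(1)$ bits, and her two reports sum to at most $1.2u_i$. Keep the half whose reports have the smaller total, and use these reports as the new bounds. Each step multiplies $\sum_iu_i$ by at most $0.6$. After $q$ steps, the one remaining prime $p$ is bad for nobody. We have used $O(nq)$ bits, and $\log p=O(q)$.

Treat the residue classes as $p$ items, each of value at most 2. In turn, each agent takes a remaining item of value at least 1, if there is one. For each of the $r$ agents who take nothing, the remaining items have values below 1 and total value at least $2r-1$. They form a threshold instance with $\delta_i=1$ and $\theta_i$ just below 1. By Proposition~\ref{pro:det}, the total cost is $O(nq)$.
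\end{proof}

With $O(1)$ bits per agent, we cannot afford to name individual items. Instead, an agent obtains a public {\em cell} that contains an item she wants, as in the unit demand protocol of~\cite{Fei25}.

\begin{lemma}\label{lem:cells}
Consider a public sequence of $N$ requests. Request $p$ is made by an agent who holds a private set $G_p$ of public size $g_p$, where $p\le g_p\le2n$. Then one can find disjoint cells $C_1,\ldots,C_N\subseteq\items$ with $C_p\cap G_p\ne\emptyset$, using $O(\sum_p\log\frac{4n}{g_p-p+1})$ expected bits.
\end{lemma}

\begin{proof}
Hash the items independently and uniformly into $n$ buckets. The requests join buckets in turn. Consider request $p$, and put $s=g_p-p+1$. For a bucket $b$, let $\lambda_b$ count the earlier requests that joined it, and let $c_b$ count the items of $G_p$ in it. Put $Z=\sum_bc_b^2$, so that $E[Z]\le6n$.

Call $b$ {\em eligible} if $\lambda_b<c_b\le2Z/s$. We have $\sum_b(c_b-\lambda_b)=s$, and the buckets with $c_b>2Z/s$ contribute at most $s/2$ to this sum. So eligible buckets contribute at least $s/2$, and there are at least $s^2/(4Z)$ of them. The request joins the first eligible bucket in a fresh public random sequence. By Jensen's inequality this costs $O(\log\frac{4n}s)$ expected bits. If it is the $j$th request in its bucket, then $j\le c_b\le2Z/s$. Hence also $E[\log2j]=O(\log\frac{4n}s)$.

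Now consider a bucket that was joined by $\lambda\ge1$ requests. The $j$th of them privately fixes $j$ items of its set in this bucket. Hash the bucket into $\lambda^3$ parts, and repeat until each request confirms that its fixed items lie in distinct parts. Each attempt succeeds with probability at least $\frac12$. Then, in order, each request names a part that contains one of its items and was not named before. This part is its cell. The expected cost for the bucket is $O(\lambda\log2\lambda)=O(\sum_{j\le\lambda}\log2j)$, which we have already bounded.
\end{proof}

\begin{proposition}
For $\rho$-TPS allocations, $RCC=O(n)$.
\end{proposition}

\begin{proof}
By (F4), we may assume that $n\ge100$. A {\em request of rank $g$} is a request whose set consists of the agent's $g$ most valuable items. Most of the work is to choose requests that leave the unfinished agents a constant factor of slack.

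{\bf Single items.} Apply Lemma~\ref{lem:select}(ii) to the numbers of items of value at least 1. Each of the $t_1$ selected agents makes one request of rank $t_1$, which will finish her. For each of the other $n'=n-t_1$ agents, the items beyond her top $t_1$ have values below 1, and their total value is at least $(2-\frac1n)n'$.

{\bf Pairs.} Among these $n'$ agents, apply Lemma~\ref{lem:select}(ii) to $\max(0,\lfloor(N_i-t_1)/2\rfloor)$, where $N_i$ counts the items of value at least $\frac12$ for $i$. The $t_2$ selected agents have $N_i\ge t_1+2t_2$. The other $n''=n'-t_2$ agents have $N_i\le t_1+2t_2+1$. There are two cases.

{\em Case 1: $n''\notin\{1,2\}$ or $n'\le n/10$.} Each selected agent makes two requests of rank $t_1+2t_2$, which will finish her. The other $r=n''$ agents are {\em unfinished}. Each of them sets $\theta_i=1$, $\delta_i=\frac12$ and $w_i(e)=\min(v_i(e),\frac12)$. Beyond her top $t_1+2t_2$ items, at most one item is truncated, and the total $w_i$-value is at least $2r-\frac{n'}n-\frac12$. If $r\ge3$, or if $r\ge1$ and $n'\le n/10$, this is at least $\frac98(\frac32r-\frac12)$.

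{\em Case 2: $n''\in\{1,2\}$ and $n'>n/10$.} Call four agents {\em special}: the $n''$ unselected agents and $4-n''$ selected ones. First, each special agent makes one request of rank $t_1+4$. Next, each of the other $n'-4$ agents makes two requests of rank $t_1+2n'-4\le t_1+2t_2$, which will finish her.

For a special agent $i$, write the value of her item of rank $t_1+4$ as $1-y_i$, where $y_i>0$. She needs further value at most $y_i$. If her item of rank $t_1+2n'$ is worth at least $y_i$, she announces this and makes a request of that rank, which will finish her. Otherwise she is unfinished, and sets $\theta_i=\delta_i=y_i$ and $w_i(e)=\min(v_i(e),y_i)$. There are then at most $t_1+2n'-1$ requests in all. Her items beyond this rank are not truncated, and their total value is at least
\[(2n'-1)-3-(2n'-4)(1-y_i)=(2n'-4)y_i\ge16y_i.\]
There are $r\le4$ unfinished agents, so this is at least $\frac98(2r-1)y_i$.

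{\bf Cells.} In both cases, request $p$ has $p\le g_p\le2n$. The requests form at most four groups of equal rank, and within a group the numbers $g_p-p+1$ are distinct. So Lemma~\ref{lem:cells} costs $O(\sum_{s=1}^{2n}\log\frac{4n}s)=O(n)$ expected bits. For each request, the agent privately fixes a {\em core} item in $C_p\cap G_p$. If no agent is unfinished, we are done.

Otherwise, each unfinished agent scales so that $\theta_i+\delta_i=1$, which makes $\delta_i\in\{\frac13,\frac12\}$. The number of cores equals the number of requests. So the bounds above show that, wherever the cores are, the non-core items have $w_i$-value at least $\frac98(r-\delta_i)$.

{\bf Releasing the other items.} We proceed in rounds $q=1,2,\ldots$. In round $q$, each cell is split in two at random, and its owner sends one bit to keep the part that contains the core. The items outside all cells are then hashed afresh into $2^qr$ bags. Unfinished agent $i$ gives a bag $B$ the value $\min(w_i(B),\delta_i)$, and says whether these values sum to more than $r-\delta_i$. If all say yes, the bags are the items of a threshold instance. Proposition~\ref{pro:rand} solves it with $O(rq)$ expected bits, and each agent also keeps her cells. Every agent then has value at least 1.

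A round costs $O(n)$ bits, so it remains to show that round $q$ fails with probability $O(2^{-q})$. Fix an unfinished agent, and drop her index. Lowering values can only make failure more likely. So assume that cores have value 0 and that the total value is exactly $\frac98(r-\delta)\le2r$. She says yes if she loses less than $r/16$. There are two sources of loss.
\begin{itemize}
\item A non-core item is still in a cell with probability at most $2^{-q}$, independently of other items. This loss has mean and variance $O(2^{-q}r)$.
\item In a bag of value $x>\delta$, the sum of $w(e)w(e')$ over ordered pairs $e\ne e'$ is at least $x(x-\delta)\ge(x-\delta)/3$. Hence the loss from truncation is at most $6\sum w(e)w(e')$, summed over unordered pairs that share a bag. Given the cells, these collision events are pairwise independent, each of probability $1/(2^qr)$. So this upper bound also has mean and variance $O(2^{-q}r)$.
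\end{itemize}
For $q$ larger than a constant, Chebyshev's inequality shows that each loss reaches $r/40$ with probability $O(2^{-q}/r)$. A union bound over the $r$ unfinished agents completes the proof.
\end{proof}

\section{Discussion and open questions}

All bounds in Theorems~\ref{thm:MMS}, \ref{thm:Aprop} and~\ref{thm:TPS} are tight. We do not settle the following problems, which concern stronger fairness notions for additive valuations.

\subsection{Larger fractions of the MMS}

Our $O(n)$ protocol achieves the best possible fraction of the TPS, but larger fractions of the MMS are feasible. For large $n$, every constant fraction below 1 is feasible~\cite{LLTWZ26}. For which fractions does a constant expected number of bits per agent still suffice?

\subsection{Envy based notions}

Allocations that are envy-free up to one item (EF1) can be found with $O(n^8\log m)$ comparisons, and hence with as many bits~\cite{LLTZ26}. Do $O(n\log m)$ bits suffice? The question in~\cite{Fei25} of whether the minimum EFX share requires more than $m\log n$ bits is also not answered here.

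\end{document}
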